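# A short proof of exponential relaxation for the two-time elapsed time equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torres, Perthame and Salort proved that the nonlinear elapsed time equation with memory of the last two discharges relaxes exponentially to a unique steady state when the interaction is weak. We prove this from the formula of characteristics and the balance of mass. Two solutions are compared through an explicit common lower bound, and three scalar inequalities give the decay. No linear semigroup, Doeblin theorem or perturbation argument is used. The proof needs no regularity in the elapsed times and gives a better explicit rate.

## 1. The result

In the model of [1], a neuron is described by the times $s<a$ elapsed since its last and penultimate discharges. We use the coordinates $s$ and $u=a-s$ on $Q=(0,\infty)^2$. This change of variables preserves $L^1$ norms, and the system of [1] becomes

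$$
\begin{cases}
\partial_t n+\partial_s n+p(s,u,X(t))\,n=0,\qquad n(t,0,u)=N(t,u),\\[4pt]
\displaystyle N(t,s)=\int p(s,u,X(t))\,n(t,s,u)\,du,\qquad X(t)=\int N(t,s)\,ds .
\end{cases}
\tag{1}
$$

The initial value $n(0)$ is a probability density. Throughout, integrals without limits are over $(0,\infty)$ or $Q$, and $\|\cdot\|$ is the $L^1$ norm. We write $\wedge$ and $\vee$ for minimum and maximum.

We assume that $p$ is Borel and that, for some $p_0,p_\infty,\sigma>0$ and $0\le L<1$,

$$
p_0\mathbf 1_{\{s\ge\sigma\}}\le p\le p_\infty,\qquad |p(s,u,X)-p(s,u,Y)|\le L|X-Y| .
$$

Set

$$
\mu=\frac{p_\infty}{1-L},\qquad \varepsilon=L\mu=\mu-p_\infty,\qquad \kappa=p_0e^{-\mu\sigma},\qquad \gamma=\frac{\kappa^2}{\kappa+\mu},\qquad \lambda=\gamma-\varepsilon .
$$

As $L\to0$, we have $\varepsilon\to0$ while $\gamma$ has a positive limit. So $\lambda>0$ whenever $L$ is below a threshold depending only on $p_0,p_\infty,\sigma$.

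**Theorem.**

**(a)** *Any two solutions of (1) satisfy, for all $t\ge0$,*

$$
\|n_1(t)-n_2(t)\|\le e^{1-\lambda t}\,\|n_1(0)-n_2(0)\|, \tag{2}
$$

$$
|X_1(t)-X_2(t)|\le\|N_1(t)-N_2(t)\|\le\mu\,\|n_1(t)-n_2(t)\|. \tag{3}
$$

**(b)** *Every probability density is the initial value of exactly one global solution.*

**(c)** *If $\lambda>0$, there is exactly one steady state $(n^*,N^*,X^*)$ with $n^*$ a probability density. Every solution satisfies*

$$
\|n(t)-n^*\|\le e^{1-\lambda t}\,\|n(0)-n^*\|,
$$

*and $\|N(t)-N^*\|$ and $|X(t)-X^*|$ are at most $\mu$ times this bound.*

With $L=\|\partial_Xp\|_\infty$, this contains the main theorem of [1] (Theorem 5). It also contains the theorems of [1] on well-posedness and on the steady state (Theorems 1 and 4). No result of [1] is used.

### Previous proofs

The proof in [1], surveyed in [2, §4.9.4], adapts the method of Cañizo and Yoldaş [3] for the one-time model. It has five stages:

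1. Construct, on measures, the Markov semigroup of the equation with frozen activity.
2. Prove a Doeblin minorisation for it.
3. Apply Doeblin's theorem.
4. Find the nonlinear steady state using compactness, the Fredholm alternative and the implicit function theorem.
5. Treat the nonlinearity as a measure-valued source in Duhamel's formula.

Monmarché's general coupling theorem [4] compares two nonlinear solutions and offers a way around stage 4. It still requires a Markov process with a Doeblin condition, followed by a perturbation argument. The Volterra method of Cáceres, Cañizo and Torres [5], for the one-time model with delay, takes the linear spectral gap and the steady state as inputs. Dou, Perthame, Qi, Salort and Zhou [6] use Doeblin's method for any finite number of elapsed times, for the linear equation with a rate bounded below everywhere.

### What is new

The argument of Section 3 works on the nonlinear equation itself. It replaces stages 1, 2, 3 and 5 by three scalar inequalities and one integration in time. Stage 4 then reduces to the Cauchy criterion.

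It is observed in [1, §3] that the $L^1$ Poincaré inequality needed for the entropy method is not available for this model. We show that it holds along solutions after integration in time: this is inequality (11) below.

Several underlying ideas are known. That two discharges erase the past is also the mechanism of [1, Lemma 2]. Our common lower bound is a deterministic counterpart of the merged part of a coupling, as in [4]. Time-integrated Poincaré inequalities are used in $L^2$ hypocoercivity, for instance in [7]. The passage from an integral bound to exponential decay is the Haraux–Komornik argument [8, Theorem 8.1], which we reproduce.

## 2. Characteristics

Consider $\partial_tv+\partial_sv+qv=0$ with a given rate $0\le q(t,s,u)\le p_\infty$, initial value $v(0)\in L^1(Q)$, and inflow $v(t,0,\cdot)=g(t)$, where $g\in C([0,\infty);L^1)$. Fix Borel representatives of the data. The solution satisfies

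$$
v(t,s,u)=v(t-r,s-r,u)\exp\Big(-\int_0^r q(t-\tau,s-\tau,u)\,d\tau\Big),\qquad 0\le r\le s\wedge t, \tag{4}
$$

and the case $r=s\wedge t$ defines it explicitly from the data. It is continuous in time with values in $L^1$, by dominated convergence and continuity of translations. Integrating the loss $qv$ along each characteristic and using Fubini's theorem shows that its mass is absolutely continuous, with

$$
\frac d{dt}\iint v=\int g-\iint qv . \tag{5}
$$

As in [1], a *solution* of (1) has $n$ and $N$ continuous in time with values in $L^1$, and the transport equation is understood in the sense of (4).

Every $n(t)$ is then a probability density. Indeed, (5) gives conservation of mass. The negative part $n^-$ satisfies (4) with initial value $0$ and inflow $N^-\le\int p\,n^-du$, so (5) also gives $n^-=0$.

## 3. Proof of (a)

Write $p_i(t,s,u)=p(s,u,X_i(t))$ for $i=1,2$. Estimate (3) follows from

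$$
|X_1-X_2|\le\|N_1-N_2\|\le\iint|p_1n_1-p_2n_2|\le L|X_1-X_2|+p_\infty\|n_1-n_2\| .
$$

We now prove (2).

### Step 1. A common lower bound

Let $w\ge0$ be given by (4) with

$$
\text{rate } p_1\vee p_2,\qquad \text{initial value } n_1(0)\wedge n_2(0),\qquad \text{inflow } N_1\wedge N_2 .
$$

Along each characteristic, $w$ starts below $n_i$ and decays at a rate at least $p_i$. Thus (4) gives

$$
(n_i-w)(t,s,u)\ge e^{-p_\infty r}\,(n_i-w)(t-r,s-r,u)\ge0,\qquad 0\le r\le s\wedge t. \tag{6}
$$

Put

$$
d(t)=1-\iint w=\iint(n_i-w).
$$

Then $\|n_1(t)-n_2(t)\|\le2d(t)$, with equality at $t=0$. It therefore suffices to prove $d(t)\le e^{1-\lambda t}d(0)$.

### Step 2. Three scalar inequalities

Define

$$
R(t,s)=\int(p_1\wedge p_2)\,w\,du,
$$

$$
b(t)=X_1\wedge X_2-\int N_1\wedge N_2\,ds,\qquad c(t)=\int\big(N_1\wedge N_2-R\big)\,ds .
$$

Since $N_i-R\ge\int p_i\,(n_i-w)\,du$, we have, for every $t$ and almost every $s$,

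$$
N_i(t,s)-R(t,s)\ge p_0\mathbf 1_{\{s\ge\sigma\}}\int(n_i-w)(t,s,u)\,du\ \ge0 . \tag{7}
$$

Hence $c\ge0$. Also $b\ge0$, because $X_i=\int N_i$. For $t\ge\sigma$ we use (7) in two ways.

*Integrate in $s$, then minimise over $i$.* By (7) and (6) with $r=\sigma$,

$$
X_i-\int R\,ds\ge p_0e^{-p_\infty\sigma}\,d(t-\sigma).
$$

The minimum of the left side over $i$ is $b+c$, so

$$
b(t)+c(t)\ge p_0e^{-p_\infty\sigma}\,d(t-\sigma). \tag{8}
$$

*Minimise over $i$, then integrate in $s$.* The inflow of $n_i-w$ has mass $X_i-\int N_1\wedge N_2\ge b$. So (7) and (6) with $r=s$ give

$$
N_i(t,s)-R(t,s)\ge p_0e^{-p_\infty s}\,b(t-s)\qquad\text{for }\sigma\le s\le t.
$$

The left side is nonnegative for the other values of $s$, so

$$
c(t)\ge p_0\int_\sigma^te^{-p_\infty s}\,b(t-s)\,ds. \tag{9}
$$

*Balance the mass.* The two numbers $X_i-\iint p_iw=\iint p_i(n_i-w)$ lie in $[0,p_\infty d]$, and $\iint w\le1$. Hence $|X_1-X_2|\le L|X_1-X_2|+p_\infty d$, that is, $|X_1-X_2|\le\mu d$. It follows that $|p_1-p_2|\le\varepsilon d$. By (5), for almost every $t>0$,

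$$
d'=\iint(p_1\vee p_2)\,w-\int N_1\wedge N_2=\iint|p_1-p_2|\,w-c\ \le\ \varepsilon d-c. \tag{10}
$$

### Step 3. Integration in time

Fix $T\ge0$. For $f\ge0$ write $\langle f\rangle=\int_T^\infty e^{-\varepsilon t}f(t)\,dt$. By (10), the nonnegative function $E(t)=e^{-\varepsilon t}d(t)$ is nonincreasing, and $\langle c\rangle\le E(T)$.

Multiply (8) and (9) by $e^{-\varepsilon t}$ and integrate over $t\ge T+\sigma$, keeping only $s\le t-T$ in (9). All terms are nonnegative and $p_\infty+\varepsilon=\mu$, so

$$
\langle b\rangle+\langle c\rangle\ge\kappa\,\langle d\rangle,\qquad 
\langle c\rangle\ge \Big(p_0\int_\sigma^\infty e^{-\mu s}ds\Big)\langle b\rangle=\frac\kappa\mu\,\langle b\rangle .
$$

Eliminating $\langle b\rangle$ gives

$$
\gamma\,\langle d\rangle\le\langle c\rangle. \tag{11}
$$

Thus $I(T)=\int_T^\infty E=\langle d\rangle$ is finite and satisfies $\gamma I\le E=-I'$. Consequently $\gamma I(T)\le e^{-\gamma T}E(0)$. Since $E$ is nonincreasing, for $t\ge1/\gamma$,

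$$
E(t)\le\gamma\int_{t-1/\gamma}^{t}E\ \le\ \gamma I(t-1/\gamma)\le e^{1-\gamma t}E(0).
$$

For $t\le1/\gamma$ the same bound follows from $E(t)\le E(0)$. Multiplying by $e^{\varepsilon t}$ gives $d(t)\le e^{1-\lambda t}d(0)$, which proves (2). ∎

## 4. Proof of (b) and (c)

**Proof of (b).** Uniqueness follows from (a). Existence takes one application of the contraction principle.

Let $T=(1-L)/(6p_\infty)$. Let $\mathcal B$ be the closed set of nonnegative $N\in C([0,T];L^1)$ with $\sup_t\|N(t)\|\le2p_\infty$. Given $N\in\mathcal B$, put $X=\int N\,ds$. Define $n$ by (4) with rate $p(\cdot,\cdot,X(t))$, inflow $N$ and the prescribed initial value, and set

$$
(\Phi N)(t,s)=\int p(s,u,X(t))\,n(t,s,u)\,du .
$$

The initial mass plus the total inflow is at most $\rho=1+2p_\infty T\le2$. So $\|n(t)\|\le\rho$, and $\Phi$ maps $\mathcal B$ into itself.

If $N,\tilde N\in\mathcal B$ are at distance $\Delta$, their rates differ by at most $L\Delta$. The exponentials in (4) then differ by at most $LT\Delta$. Therefore $\|n(t)-\tilde n(t)\|\le T\Delta+\rho LT\Delta\le3T\Delta$, and

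$$
\|\Phi N(t)-\Phi\tilde N(t)\|\le(\rho L+3p_\infty T)\Delta\le(L+5p_\infty T)\Delta .
$$

Since $L+5p_\infty T<1$, the map $\Phi$ has a fixed point, which is a solution on $[0,T]$. Its final value $n(T)$ is a probability density, so the construction can be repeated with the same $T$. The fluxes match at the junctions by (3). ∎

**Proof of (c).** By (b), the solution maps $S_t:n(0)\mapsto n(t)$ satisfy $S_{t+h}=S_tS_h$, and by (2) they are continuous. For any probability density $n_0$ and all $t,h\ge0$,

$$
\|S_{t+h}n_0-S_tn_0\|\le e^{1-\lambda t}\|S_hn_0-n_0\|\le2e^{1-\lambda t}.
$$

As $\lambda>0$, the family $S_tn_0$ converges in $L^1$ to a probability density $n^*$. For every $h$,

$$
S_hn^*=\lim_{t\to\infty}S_{t+h}n_0=n^*.
$$

By (3), the flux and activity of this solution are also constant in time, so it is a steady state. Applying (a) with $n_2=n^*$ gives the stated bounds, and these imply uniqueness. ∎

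## 5. Comparison with the constants of [1]

This section is not needed for the Theorem. Put

$$
x=p_\infty\sigma,\qquad \alpha=\tfrac12p_0^2\sigma^2e^{-3x},\qquad \lambda_0=-\frac{\log(1-\alpha)}{3\sigma}.
$$

Then $\alpha\le\frac12x^2e^{-3x}<0.031$ and $\lambda_0\le\alpha/(3\sigma(1-\alpha))$.

**The range of $L$ and the rate.** The proof in [1] gives the rate $\lambda_0-2\varepsilon/(1-\alpha)$ and requires it to be positive. In that case

$$
\varepsilon<\frac{\alpha}{6\sigma}\le\frac{p_\infty\,xe^{-3x}}{12}<0.02\,p_\infty ,
$$

so $\mu<1.02\,p_\infty$. Using $\kappa\le\mu$ and $e^y\ge ey$, we get

$$
\gamma\ge\frac{\kappa^2}{2\mu}\ge\frac\alpha\sigma\cdot\frac{e^{0.96x}}{1.02\,x}>2.5\,\frac\alpha\sigma>7\lambda_0 .
$$

So the Theorem covers every $L$ covered by that proof, and its rate $\lambda=\gamma-\varepsilon$ is more than seven times as large. Its prefactor is $e$ in place of $(1-\alpha)^{-1}$.

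**The explicit linear estimate.** For frozen activity, that is $L=0$, Theorem 3 of [1] states the decay factor $(1-\alpha)^{-1}e^{-\lambda_0t}$. This also follows from (8)–(10).

Here $d'=-c\le0$. Let $\delta=d(0)-d(2\sigma)=\int_0^{2\sigma}c$. For $2\sigma\le t\le3\sigma$, inequalities (9) and (8) give

$$
c(t)\ge p_0e^{-2x}\int_\sigma^{t-\sigma}b\ \ge\ p_0e^{-2x}\Big[(t-2\sigma)\,p_0e^{-x}\,d(2\sigma)-\delta\Big].
$$

Integrate over $[2\sigma,3\sigma]$ and use $p_0\sigma e^{-2x}\le1/(2e)<1-\alpha$. This yields

$$
d(2\sigma)-d(3\sigma)\ge\alpha\,d(2\sigma)-(1-\alpha)\delta,
$$

that is, $d(3\sigma)\le(1-\alpha)d(0)$. Restarting at each multiple of $3\sigma$ gives the factor $(1-\alpha)^{\lfloor t/(3\sigma)\rfloor}\le(1-\alpha)^{-1}e^{-\lambda_0t}$.
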